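\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\prf}{{\bf Proof.}\ }
\newtheorem{thm}{\quad Theorem}
\newtheorem{lm}{\quad Lemma}
\newtheorem{cy}{\quad Corollary}
\newtheorem{que}{\quad Question}

\title{A short solution of the equation $(1-x_0)u=bv$ over the group ring of Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K$ be a field and let $F$ be R.\,Thompson's group with standard generators $x_0,x_1,\ldots$\,. Guba proved that the equation $(1-x_0)u=bv$ is solvable non-trivially in $K[F]$ for every coefficient $b\in K[F]$. His argument rests on an auxiliary theorem about the shifts of $b$, established by induction on the number of homogeneous components.

We give a proof in a few lines that uses only the defining relations of $F$. Modulo the right ideal generated by $1-x_0$, the elements $b$ and $bx_0^n$ have commuting representatives when $n$ is large. This gives a formula for $v$ with at most twice as many terms as $b$. We also deduce the same solvability statement for $1-x_1$, answering a question of Guba.
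\end{abstract}

\section{Introduction}

We first fix notation and describe the earlier results. For general background on $F$ we refer to~\cite{CFP}.

\subsection{Thompson's group}

The group $F$ is defined by the presentation
\begin{equation}\label{pres}
\langle\,x_0,x_1,x_2,\ldots\mid x_jx_i=x_ix_{j+1}\ \ (0\le i<j)\,\rangle .
\end{equation}
Since $x_{j+1}=x_0^{-j}x_1x_0^j$ for $j\ge0$, each of its elements is a group word in $x_0$, $x_1$. The relations also show that $x_i\mapsto1$ defines a homomorphism $F\to\mathbb Z$, called the {\em degree}, and that $x_i\mapsto x_{i+1}$ defines an endomorphism $\phi$ of $F$, called the {\em shift}. Throughout, $K$ is an arbitrary field, $R=K[F]$, and $\phi$ is extended to $R$ by linearity.

\subsection{Ore condition and equations in the group ring}

The Ore condition for a ring requires every equation $au=bv$ to have a solution $(u,v)\ne(0,0)$. For a group ring over a field that has no zero divisors, it is equivalent to amenability of the group. One implication is due to Tamari, the other to Bartholdi and Kielak; see~\cite{Ba19}. This motivated the study of particular equations over $R$ in~\cite{Gu21,Gu22}. A proof that $F$ is not amenable has since been given by OpenAI~\cite{OAI}, with an exposition in~\cite{KL}. So the Ore condition fails in $R$, although we do not use this.

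Guba~\cite[Theorem 2]{Gu22} showed that for $a=1-x_0$ a non-zero solution exists whatever $b$ is. The only proof known to us is the original one; see also the survey~\cite{Gu23}. It passes to the monoid $M$ generated by the $x_i$, eliminates $x_0$ from $b$, and reduces the problem to a second theorem, which says that $b,\phi(b),\phi^2(b),\ldots$ are right linearly dependent over $K[M]$. That theorem is proved by induction. Each step removes one homogeneous component at the cost of replacing $b$ by a quadratic expression in its components and their shifts.

The proof in Section~\ref{sx0} needs neither the monoid, nor the dependence theorem, nor the induction. Two of its ingredients are borrowed. Eliminating $x_0$ modulo $(1-x_0)R$ comes from~\cite{Gu22}. Making elements commute by conjugating with a high power is a classical device for $F$, used by Brin and Squier~\cite{BS}. The new step is to eliminate $x_0$ twice, in the generators $x_0,x_1$ and in the generators $x_0,x_1x_0^{-1}$, and to multiply the two results.

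Section~\ref{sx1} is an application, where we answer~\cite[Question 1]{Gu22}. The paper~\cite{Gu22} also contains a cardinality estimate for subsets of $F$ and a description of all solutions for $b=1-x_1$. These are independent results and are not treated here.

\section{Equations $(1-x_0)u=bv$}
\label{sx0}

\begin{thm}
\label{main}
{\rm(Guba)} Given $b\in R$, one can find $u,v\in R$ with $v\ne0$ and $(1-x_0)u=bv$.
\end{thm}

For $i\in\mathbb Z$ put
$$
y_i=x_0^{-i}\,x_1\,x_0^i,\qquad z_i=x_0^{-i}\,(x_1x_0^{-1})\,x_0^i .
$$
Conjugation by $x_0$ adds $1$ to the subscripts in both families, and each $z_i$ has degree $0$. The next statement is a familiar form of the relations of $F$.

\begin{lm}
\label{comm}
If $i<j$, then $z_i$ commutes with $y_j$.
\end{lm}

\prf After conjugating by a power of $x_0$, we may assume $i=0$. Then $y_j=x_{j+1}$ with $j\ge1$, and~(\ref{pres}) gives $x_1^{-1}y_jx_1=x_{j+2}=x_0^{-1}y_jx_0$. Hence $y_j$ commutes with $x_1x_0^{-1}=z_0$.
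\vspace{1ex}

{\bf Proof of Theorem~\ref{main}.} Write $\equiv$ for congruence modulo the right ideal $(1-x_0)R$. Congruences may be multiplied on the right, and $x_0^kr\equiv r$ for all $k\in\mathbb Z$, $r\in R$. We look for $v\ne0$ such that $bv\equiv0$.

In a group word in $x_0$, $x_1$, replace $x_1$ by $z_0x_0$ and move all letters $x_0^{\pm1}$ to the left. The result is a power of $x_0$ followed by a group word in the $z_i$. Replacing $x_1$ by $y_0$ instead, we get a power of $x_0$ followed by a group word in the $y_j$. Do both for each term of $b$ and drop the powers of $x_0$. This gives
$$
b\equiv p,\qquad b\equiv q,
$$
where $p$ is a linear combination of words in the $z_i$ and $q$ is a linear combination of words in the $y_j$. If $p=0$, take $v=1$. So let $p\ne0$.

The element $q_n=x_0^{-n}qx_0^n$ is obtained from $q$ by adding $n$ to all subscripts. By Lemma~\ref{comm}, it commutes with $p$ for all large $n$. Also $q_n\equiv qx_0^n\equiv bx_0^n$. Therefore
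$$
bq_n\equiv pq_n=q_np\equiv bx_0^np,
$$
that is, $bv\equiv0$ for
\begin{equation}\label{sol}
v=q_n-x_0^np .
\end{equation}
All terms of the non-zero element $x_0^np$ have degree $n$, while the terms of $q_n$ have the same degrees as those of $q$. So $v\ne0$ once $n$ exceeds these degrees. The theorem is proved.
\vspace{1ex}

Neither $p$ nor $q$ has more terms than $b$. Thus for $b\ne0$ our element $v$ has at most twice as many terms as $b$.

For example, let $b=1-x_1$. Since $x_1=x_0z_1=y_0$, we have $p=1-z_1$, $q=1-y_0$, and we can take $n=2$. Formula~(\ref{sol}) gives
\begin{equation}\label{basic}
v=1-x_3-x_0^2+x_0x_1 ,
\end{equation}
which is the basic solution from~\cite[Section 4]{Gu22}.
\vspace{1ex}

The dependence theorem~\cite[Theorem 3]{Gu22}, which we have bypassed, also comes down to one identity. Let $0\ne b=h_0+\cdots+h_k\in K[M]$, where $h_d$ consists of the terms of degree $d$. Choose $n>k$ so that $n-k$ exceeds every subscript in $b$. Then~(\ref{pres}) gives $h_d\,\phi^n(b)=\phi^{n-d}(b)\,h_d$, a rule already used in~\cite{Gu22}. Summing over $d$, we obtain the non-trivial relation
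$$
b\,\phi^n(b)=\phi^n(b)\,h_0+\phi^{n-1}(b)\,h_1+\cdots+\phi^{n-k}(b)\,h_k .
$$

\section{Equations $(1-x_1)u=bv$ and systems}
\label{sx1}

Guba asked in~\cite{Gu22}, and again in~\cite{Gu23}, whether Theorem~\ref{main} stays true with $x_1$ in place of $x_0$. We show that it does. In this section we use two standard facts; see~\cite[Sections 3 and 4]{CFP}.
\vspace{1ex}

(a) The group $F$ is orderable, so $R$ has no zero divisors.

(b) The shift $\phi$ is injective. In the usual action of $F$ by increasing homeomorphisms of $[0,1]$, its image $\phi(F)$ is the pointwise stabilizer of $[0,\frac12]$.

\begin{thm}
\label{x1}
Given $b\in R$, one can find $u,v\in R$ with $v\ne0$ and $(1-x_1)u=bv$.
\end{thm}

\prf Let $b=\beta_1f_1+\cdots+\beta_kf_k$, where $\beta_i\in K$, $f_i\in F$. Put
$$
g_i=f_i^{-1}x_1f_i,\qquad H_i=f_i^{-1}\phi(F)f_i .
$$
By~(b), the map $f\mapsto f_i^{-1}\phi(f)f_i$ is an isomorphism $F\to H_i$ taking $x_0$ to $g_i$. So Theorem~\ref{main} holds for the element $1-g_i$ of the ring $K[H_i]$. Again by~(b), each $H_i$ is the pointwise stabilizer of an interval $[0,t_i]$. Hence we can number the terms of $b$ in such a way that $H_1\subseteq\cdots\subseteq H_k$.

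Start with $w_0=1$ and take $i=1,\ldots,k$ in turn. Given a non-zero $w_{i-1}\in K[H_i]$, Theorem~\ref{main} provides a non-zero $v_i\in K[H_i]$ such that $w_i=w_{i-1}v_i$ lies in $(1-g_i)R$. The element $w_i$ is non-zero by~(a). It belongs to $K[H_i]$, and so to $K[H_{i+1}]$ if $i<k$.

The final element $v=w_k\ne0$ is a right multiple of each $w_i$, so it lies in $(1-g_i)R$ for all $i$. Then $f_iv\in f_i(1-g_i)R=(1-x_1)R$ for all $i$, whence $bv\in(1-x_1)R$, as required.

\begin{cy}
\label{sys}
For every $b\in R$ and every $m\ge0$, the system
$$
bv=(1-x_0)u_0=(1-x_1)u_1=\cdots=(1-x_m)u_m
$$
has a solution in $R$ with $v\ne0$.
\end{cy}

\prf Each $x_i$ with $i\ge1$ is conjugate to $x_1$, so Theorem~\ref{x1} holds for it as well. Choose non-zero elements $v_0,\ldots,v_m$ successively so that $bv_0\cdots v_i\in(1-x_i)R$. Then $v=v_0\cdots v_m$ gives a solution, and $v\ne0$ by~(a).
\vspace{1ex}

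The case $b=1$ is~\cite[Corollary 2]{Gu22}, where finding an explicit solution for $m=2$ was left open. Formula~(\ref{sol}) supplies one. Multiplying~(\ref{basic}) by $1-x_1$ on the left and applying $\phi$, we see that
$$
c=(1-x_2)(1-x_4-x_1^2+x_1x_2)
$$
lies in both $(1-x_1)R$ and $(1-x_2)R$. Apply the proof of Theorem~\ref{main} to $c$. Here $q=c$, and the equalities $x_j=x_0z_j$ $(j\ge1)$ give
$$
p=1-z_2-z_4-z_2z_1+z_2^2+z_3z_4+z_4z_2z_1-z_4z_2^2 .
$$
So $n=5$ is large enough, and $cv$ is a non-zero common right multiple of $1-x_0$, $1-x_1$, $1-x_2$ for
\begin{align*}
v={}&(1-x_7)(1-x_9-x_6^2+x_6x_7)-x_0^5+x_0^4(x_2+x_4)\\
&+x_0^3(x_1^2-x_1x_2-x_2x_4)+x_0^2x_2x_1(x_2-x_1).
\end{align*}

The proof of Theorem~\ref{x1} works because the supports of the conjugates of $x_1$ in $[0,1]$ are nested. This is false for a general element of $F$, and we leave the following open.

\begin{que}
Let $g\in F$, $g\ne1$. Does $(1-g)u=bv$ have a solution with $v\ne0$ for every $b\in R$?
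\end{que}

\end{document}
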